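\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\imp}{\Rrightarrow}
\newcommand{\oeq}{\simeq}
\newcommand{\noeq}{\not\simeq}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pos}[1]{\langle #1\rangle}

\title{First-Order Witnesses for All SCAN Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A witness for a second-order formula $\exists\seq X\,\varphi$ is an instantiation of the quantified predicates that makes $\varphi$ equivalent to the whole formula.
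Achammer, Hetzl and Schmidt extracted first-order witnesses from derivations of the SCAN algorithm that satisfy an acyclicity condition, and conjectured that such witnesses exist without it.
We prove this conjecture for finite clause sets.
Each derivation step contributes one explicit definition of quadratic size, and the test for deleting a clause may use equality and theory reasoning.
We also determine exactly for which clause shapes the still weaker test that underlies fixpoint witnesses preserves first-order witnesses.
In general it does not: there is a counterexample with three clauses.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a first-order formula and $\seq X$ a tuple of predicate variables.
A \emph{first-order witness} for $\exists\seq X\,\varphi$ is a tuple $\seq\alpha$ of first-order predicates with
\[
  \exists\seq X\,\varphi\equiv\varphi[\seq X\leftarrow\seq\alpha].
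\]
As an illustration, take the three clauses
\[
  X(u,c)\lor X(v,d),\qquad \neg X(a,b),\qquad \neg X(u,z)\lor X(f(u),z),
\]
where $a,b,c,d$ are constants.
Some relation $X$ satisfies them precisely if $b\noeq c\lor b\noeq d$, and in that case $\lambda uz.\,(z\oeq c\lor z\oeq d)\land z\noeq b$ is such a relation.
This predicate is therefore a witness.

Finding a witness is a strengthening of \emph{second-order quantifier elimination}, which asks only for some equivalent first-order formula~\cite{GSS08}.
Witnesses are provided by Ackermann's Lemma~\cite{Ack35}, on which the DLS algorithm~\cite{DLS97} is built, and they link elimination to the solution of formula equations~\cite{Wer17}.
The SCAN algorithm of Gabbay and Ohlbach~\cite{GO92} works differently.
It resolves on a chosen literal of a clause until nothing new arises, and then deletes that clause.
Its output does not display a witness.

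Achammer, Hetzl and Schmidt~\cite{AHS25,AHS26} showed how to recover witnesses from a SCAN derivation by traversing it backwards.
For their calculus $\C$, every derivation that eliminates $\seq X$ has a witness in fixpoint logic.
They obtain a first-order witness if the deleted clauses are one-sided~\cite{AHS25} or, more generally, if a certain subsumption graph is acyclic at every deletion~\cite[Section~6]{AHS26}.
The latter is their main theorem and, to our knowledge, the strongest result so far.
They conjecture that an eliminating $\C$-derivation always implies the existence of a first-order witness~\cite[Section~9]{AHS26}.

We prove the conjecture for finite clause sets, and in a stronger form (Theorem~\ref{thm:main}).
The subsumption test for deleting a clause can be replaced by a semantic test, in which a prover may use equality and any background clauses.
The witness is a chain of explicit definitions, each of quadratic size.
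Over structures with at least two elements it can be written as a single formula of polynomial size (Proposition~\ref{prop:size}).

One may hope for more.
The fixpoint construction of~\cite{AHS26} needs only that the remaining clauses entail all iterated resolvents with the deleted clause.
We settle whether this hypothesis also suffices in the first-order case (Theorem~\ref{thm:shape}).
It does if the chosen literal is the only one of its predicate and sign in its clause, and it does for Horn clauses.
For all other bounds on the numbers of literals, in the sense of that theorem, it does not.
One of the counterexamples shows that the conjecture becomes false if tautological resolvents may be ignored.

Our construction does not approximate the fixpoint.
Given a model of the remaining clauses, we view their instances as a hypergraph and shrink $X$ to the union of the minimal edges.
The ingredients have a history.
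The link between minimal positive clauses and minimal models goes back to Minker~\cite{Min82}.
Meliou et al.~\cite[Theorems~3.2 and~3.4]{MGMS10} used the first-order definability of such a union to compute the causes of query answers.
Repairing a model by changing a single atom is the standard argument for blocked clause elimination and its generalizations~\cite{KSSTB17,KS17}.
The backward traversal of derivations is due to~\cite{AHS25,AHS26}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:scan} recalls the calculus.
The semantic test is the subject of Section~\ref{sec:semantic}, and Section~\ref{sec:fo} proves the main theorem.
Section~\ref{sec:weak} treats the weaker hypothesis.
In Section~\ref{sec:discussion} we show that finiteness is necessary and confirm a second conjecture of~\cite{AHS26}, on recursion-free Horn clauses.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{AHS26} and work in classical logic with equality $\oeq$.
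The notations $\varphi\imp\psi$ and $\varphi\equiv\psi$ express the validity of $\varphi\to\psi$ and of $\varphi\leftrightarrow\psi$.
For tuples of terms, $\seq s\oeq\seq t$ is the conjunction of the componentwise equations and $\seq s\noeq\seq t$ is the disjunction of their negations.

Clauses are finite sets of literals, read disjunctively and taken up to renaming of variables.
A clause set stands for the conjunction of the universal closures of its members.
Apart from resolution closures, \emph{clause sets are finite} unless we say otherwise.
The number of symbols in an expression $E$ is $\|E\|$.

A \emph{first-order predicate} is an expression $\lambda\seq u.\,\varphi$ with $\varphi$ first-order; it may contain predicate variables.
Substitutions compose from left to right.
We regard a first-order witness for $\exists\seq X\,N$ as a substitution $\sigma$ of first-order predicates for $\seq X$ such that $\exists\seq X\,N\equiv N\sigma$.
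Let $\sigma_\bot$ substitute the empty predicate for every member of $\seq X$.
If $\sigma$ is a witness, then so is $\sigma\sigma_\bot$, and its range does not mention $\seq X$.

Structures interpret predicate variables as well as symbols.
When a predicate variable $X$ is fixed, $\M[Z]$ is the structure $\M$ with $X$ reinterpreted as the relation $Z$.

For undefinability proofs we use an ultrapower $\M^*$ of $\M$ by a non-principal ultrafilter on $\N$, writing $[x_n]$ for the class of a sequence.
By \L o\'s's theorem, a relation $U$ that is first-order definable in $\M$ extends to a relation $U^*$ defined by the same formula in $\M^*$.
Hence $U^*$ is invariant under all automorphisms of $\M^*$.
In our counterexamples, symbols that are not mentioned receive constant interpretations.

\section{The SCAN Algorithm}\label{sec:scan}

This section recalls what we need from~\cite[Sections~3 and~4]{AHS26}.
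Throughout, $\seq X$ is the tuple of predicate variables to be eliminated.

\begin{definition}
A \emph{pointed clause} $P=\underline{L(\seq t)}\lor P'$ is a clause with one designated literal, whose predicate belongs to $\seq X$.
Write $L^\perp$ for the complement of $L$.
The \emph{resolvent} of $P$ with a variable-disjoint clause $L^\perp(\seq s)\lor C'$ on the literal $L^\perp(\seq s)$ is
\[
  \seq t\noeq\seq s\lor P'\lor C'.
\]
The set $\Res_P^{\le k}(N)$ consists of the clauses obtained from members of $N$ by at most $k$ successive resolutions with $P$, and $\Res_P^{<\omega}(N)=\bigcup_k\Res_P^{\le k}(N)$.
\end{definition}

Whether $P$ may be deleted is decided by a subsumption test.

\begin{definition}\label{def:purified}
\emph{Variable elimination} turns a clause $v\noeq s\lor C$ into $C[v\leftarrow s]$, where the variable $v$ is not a proper subterm of $s$.
The pointed clause $P$ is \emph{purified in $N$} if for every $Q\in\Res_P^{\le1}(N)$ there are a clause $Q'$, obtained from $Q$ by zero or more variable eliminations, a clause $S\in N$ and a term substitution $\mu$ such that $S\mu\subseteq Q'$ and $\mu$ identifies no two $L^\perp$-literals of $S$.
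\end{definition}

\begin{definition}
The calculus $\C$ has three kinds of steps $N/N'$.
\begin{enumerate}
\item Inferences (constraint resolution, constraint factoring and constraint elimination), deletion of a tautological or subsumed clause, and variable elimination.
All we need to know about these steps is that $N\equiv N'$.
\item \emph{Extended purity deletion} removes all clauses containing some $X\in\seq X$, provided that all of them contain $X$ positively or all of them contain $X$ negatively.
\item \emph{Purified clause deletion} is the step $N\uplus\{P\}/N$, where $P$ is purified in $N$.
\end{enumerate}
A derivation is a finite sequence of consecutive steps.
It is \emph{$\seq X$-eliminating} if no member of $\seq X$ occurs in its last clause set.
\end{definition}

A purified clause deletion is \emph{acyclic} if the clauses $S$ in Definition~\ref{def:purified} can be chosen so that the following graph on $N$ has no cycle: each clause has an arc to the clauses chosen for its resolvents.
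For finite clause sets, the main theorem of~\cite{AHS26} gives a first-order witness when all purified clause deletions are acyclic.

A substitution $\tau$ is \emph{witness-transforming} across $N/N'$ if $N'\imp N\tau$.
Such substitutions can be chained, as observed in~\cite[Section~4]{AHS26}.

\begin{lemma}\label{lem:chain}
Let $N_0,\dots,N_m$ be clause sets such that $N_m$ does not contain $\seq X$.
For $1\le i\le m$, suppose that $N_{i-1}\imp N_i$ and $N_i\imp N_{i-1}\tau_i$, where $\tau_i$ substitutes first-order predicates for members of $\seq X$.
Then $\sigma=\tau_1\cdots\tau_m\sigma_\bot$ is a first-order witness for $\exists\seq X\,N_0$, and $\exists\seq X\,N_0\equiv N_m$.
\end{lemma}

\begin{proof}
Substitution preserves validity, so $N_m\imp N_0\tau_1\cdots\tau_m$.
Applying $\sigma_\bot$ leaves $N_m$ unchanged.
Thus $N_m\imp N_0\sigma\imp\exists\seq X\,N_0\imp N_m$.
\end{proof}

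The identity is witness-transforming across steps of the first kind.
For extended purity deletion one substitutes $\lambda\seq u.\top$ or $\lambda\seq u.\bot$ for $X$, according to the sign.
Only purified clause deletion remains.

We treat the case of a \emph{negative} designated literal.
The other case reduces to it.
Let $\delta=[X\leftarrow\lambda\seq u.\neg X(\seq u)]$, with double negations cancelled, so that $\delta$ flips the sign of every $X$-literal.
Then $P$ is purified in $N$ if and only if $P\delta$ is purified in $N\delta$.
Moreover, $N\delta\imp(N\cup\{P\})\delta\tau$ implies $N\imp(N\cup\{P\})\delta\tau\delta$.
All notions below extend to positive designated literals by means of $\delta$.

\section{Semantic Purification}\label{sec:semantic}

In this section we translate purification into a property of hypergraphs.
Fix a clause set $N$ and a pointed clause $P=\underline{\neg X(\seq t)}\lor P'$.

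For a clause $C$, let $C^0$ be $C$ without its positive $X$-literals.
Negative $X$-literals remain in $C^0$.
For a predicate $\alpha$, let $N\pos\alpha$ be the formula obtained from $N$ by replacing $X$ with $\alpha$ in the positive $X$-literals only.

\begin{definition}
Let $\M$ be a structure and $R=X^\M$.
\begin{enumerate}
\item The \emph{value} of an $X$-literal under a variable assignment is the tuple denoted by its arguments.
\item An \emph{active instance} of $C$ is an assignment that falsifies $C^0$ in $\M$.
Its \emph{edge} is the set of values of the positive $X$-literals of $C$.
\item A \emph{transversal} is a subset of $R$ that meets the edge of every active instance of every clause in $N$.
\item A \emph{rule} is a pair $(a,B)$ such that, for some active instance of $P'$, the edge is $B$ and $\seq t$ denotes $a$.
\item A set $Z\subseteq R$ is \emph{closed} if $B\cap Z\ne\emptyset$ for every rule $(a,B)$ with $a\in Z$.
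\end{enumerate}
\end{definition}

Thus $\M\models N$ holds exactly if $R$ is a transversal.
Edges and rules always refer to $\M$, even when we consider a smaller interpretation of $X$.

Suppose that a positive $X$-literal of $C$ has value $a$ in an active instance, and let $(a,B)$ be a rule.
Rename the variables of $P$ apart and combine the two assignments.
This gives an active instance of the resolvent on that literal, since both sides of the constraint denote $a$.
The resolved literal is replaced by positive $X$-literals with values in $B$, and the other literals of $C$ keep their values.
We call this \emph{resolving along} the rule.

The next lemma explains why we look for closed transversals.

\begin{lemma}\label{lem:basic}
Let $Z\subseteq R$.
\begin{enumerate}
\item If $Z$ is a transversal, then $\M[Z]\models N$.
\item If $Z$ is closed, then $\M[Z]\models P$.
\item If $Z$ is a closed transversal, then it meets the edge of every active instance of every clause in $\Res_P^{<\omega}(N)$.
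In particular, $\M\models\Res_P^{<\omega}(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $X$ preserves the truth of $C^0$, because $X$ occurs there only negatively.
So an assignment that falsifies $C\in N$ in $\M[Z]$ is an active instance whose edge misses $Z$.
Likewise, an assignment that falsifies $P$ in $\M[Z]$ gives a rule $(a,B)$ with $a\in Z$ and $B\cap Z=\emptyset$.
This proves (1) and (2).

For (3), use induction on the number of resolutions.
An active instance of the resolvent of $P$ with $C=X(\seq s)\lor C'$ is an active instance of $C$.
It also gives a rule $(a,B)$ in which $a$ is the value of $X(\seq s)$.
By induction, $Z$ contains either the value of a positive $X$-literal of $C'$ or $a$.
In the second case $Z$ meets $B$.
In both cases it meets the edge of the resolvent.
\end{proof}

Our deletion test says that an element which violates a rule is dispensable.

\begin{definition}\label{def:semantic}
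$P$ is \emph{semantically purified in $N$} if the following holds in every structure.
Whenever $Z$ is a transversal and $(a,B)$ is a rule with $a\in Z$ and $B\cap Z=\emptyset$, the set $Z\setminus\{a\}$ is a transversal.
\end{definition}

This is a first-order validity.
If $X(\seq t_1),\dots,X(\seq t_p)$ are the positive $X$-literals of $P$ and $Y$ is a fresh predicate variable, it reads
\[
  N\pos Y\land\forall\seq u\,(Y(\seq u)\to X(\seq u))\land Y(\seq t)\land\neg(P')^0\land\bigwedge_{i=1}^p\neg Y(\seq t_i)
  \ \imp\ N\pos{\lambda\seq u.\,Y(\seq u)\land\seq u\noeq\seq t},
\]
with the variables of $P$ free and distinct from those of $N$.
All $X$-free clauses of $N$ are among the hypotheses.
Hence background axioms and equality may be used freely in proving it.

The subsumption test is a special case.

\begin{lemma}\label{lem:syntactic}
If $P$ is purified in $N$, then $P$ is semantically purified in $N$.
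\end{lemma}

\begin{proof}
Let $Z$ and $(a,B)$ be as in Definition~\ref{def:semantic}.
Call an active instance of a clause \emph{bad} if its edge misses $Z\setminus\{a\}$.
Its \emph{weight} is the number of positive $X$-literals of the clause that have value $a$.
Suppose that some clause of $N$ has a bad instance, and choose one of least weight $k$ among all clauses of $N$.
Since $Z$ is a transversal, $k\ge1$.

Resolve one literal of value $a$ along $(a,B)$.
As $B\cap Z=\emptyset$ and $a\in Z$, this gives a bad instance $\theta$ of some $Q\in\Res_P^{\le1}(N)$ with weight less than $k$.
Take $Q'$, $S$ and $\mu$ from Definition~\ref{def:purified}.

An active instance of $v\noeq s\lor C$ gives $v$ and $s$ the same value, so replacing $v$ by $s$ changes the value of no term.
Literals may merge, but this cannot increase the weight.
Thus $\theta$ is a bad instance of $Q'$ with weight less than $k$.

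Finally, assign to each variable $v$ the value of $v\mu$ under $\theta$.
Since $S\mu\subseteq Q'$, this is a bad instance of $S$.
Its weight is less than $k$, because $\mu$ maps distinct positive $X$-literals of $S$ to distinct literals of $Q'$.
This contradicts the choice of $k$.
\end{proof}

\section{First-Order Witnesses}\label{sec:fo}

Under semantic purification every minimal transversal is closed, but there may be no definable way of choosing one.
We avoid the choice by working with the following set.

\begin{definition}
Let $H$ be a family of finite sets and let $Z$ meet every member of $H$.
The \emph{core} of $Z$ is
\[
  K(H,Z)=\{a\in Z\mid \text{for some $e\in H$, the set $(Z\setminus e)\cup\{a\}$ meets every member of $H$}\}.
\]
\end{definition}

The next lemma is a standard fact about hypergraphs (compare~\cite[Theorem~3.2]{MGMS10}).
We prove it in the form we need, with $H$ possibly infinite.
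Call the sets $e\cap Z$ with $e\in H$ the \emph{traces}.

\begin{lemma}\label{lem:core}
Let $K=K(H,Z)$.
\begin{enumerate}
\item $K$ is the union of the inclusion-minimal traces, and it meets every member of $H$.
\item For every $a\in K$ there are $e\in H$ and $T\subseteq K$ such that $T$ meets every member of $H$ and $T\cap e=\{a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Traces are finite and nonempty, so every member of $H$ contains a minimal trace.
For $a\in Z$, the set $(Z\setminus e)\cup\{a\}$ meets every member of $H$ exactly if no trace is contained in $e\setminus\{a\}$.
This is the case if $e\cap Z$ is a minimal trace containing $a$.
Conversely, if it is the case, then a minimal trace contained in $e$ contains $a$.
This proves (1).

For (2), take $e$ as in the definition of the core and put $T=((Z\setminus e)\cup\{a\})\cap K$.
The set $(Z\setminus e)\cup\{a\}$ is a subset of $Z$ that meets every minimal trace, and the minimal traces lie in $K$.
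Hence $T$ meets every minimal trace, and so every member of $H$.
Finally, $T\cap e$ is a nonempty subset of $\{a\}$.
\end{proof}

From now on $H$ is the family of edges of the active instances of clauses in $N$.

\begin{lemma}\label{lem:closed}
If $P$ is semantically purified in $N$ and $Z$ is a transversal, then $K=K(H,Z)$ is a closed transversal.
\end{lemma}

\begin{proof}
It is a transversal by Lemma~\ref{lem:core}(1).
Suppose that $(a,B)$ is a rule with $a\in K$ and $B\cap K=\emptyset$.
Take $e$ and $T$ from Lemma~\ref{lem:core}(2).
Then $T$ is a transversal with $a\in T$ and $B\cap T=\emptyset$, so $T\setminus\{a\}$ is a transversal.
But $T\setminus\{a\}$ misses $e$.
\end{proof}

The definition of the core quantifies only over edges, and edges are given by variable assignments.
It can therefore be written in first-order logic.

\begin{definition}
Let $N^+$ be the set of clauses in $N$ that contain a positive $X$-literal.
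For $C\in N^+$ with variables $\seq w_C$ and positive $X$-literals $X(\seq s_1),\dots,X(\seq s_k)$, put
\[
  \beta_C=\lambda\seq z.\;X(\seq z)\land\Bigl(\seq z\oeq\seq u\lor\bigwedge_{i=1}^k\seq z\noeq\seq s_i\Bigr).
\]
The \emph{core predicate} of $N$ is
\[
  \kappa_N=\lambda\seq u.\;X(\seq u)\land\bigvee_{C\in N^+}\exists\seq w_C\,\bigl(\neg C^0\land N^+\pos{\beta_C}\bigr),
\]
where the bound variables of $N^+\pos{\beta_C}$ are distinct from $\seq u$ and $\seq w_C$.
\end{definition}

Observe that $\kappa_N$ does not depend on $P$.

\begin{lemma}\label{lem:step}
If $P$ is semantically purified in $N$, then $N\imp(N\cup\{P\})[X\leftarrow\kappa_N]$.
Moreover, $\|\kappa_N\|=O(\|N\|^2)$.
\end{lemma}

\begin{proof}
Let $\M\models N$.
Then $R$ is a transversal and only clauses of $N^+$ have active instances.
If $\seq u$ denotes $a\in R$ and $\seq w_C$ is an active instance with edge $e$, then $\beta_C$ defines $(R\setminus e)\cup\{a\}$, and $N^+\pos{\beta_C}$ says that this set is a transversal.
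Hence $\kappa_N$ defines $K(H,R)$.
The entailment follows from Lemmas~\ref{lem:closed} and~\ref{lem:basic}.

In the disjunct for $C$, each positive literal $X(\seq s)$ of $N^+$ is replaced by a formula of size $O(\|X(\seq s)\|\cdot\|C\|)$.
So the disjunct has size $O(\|N\|\cdot\|C\|)$, and summing over $C$ gives the bound.
\end{proof}

We now assemble the witness for a whole derivation, in an extension of $\C$.

\begin{definition}
The steps of the calculus $\C^+$ are all steps $N/N'$ with $N\equiv N'$, extended purity deletion, and all steps $N\uplus\{P\}/N$ with $P$ semantically purified in $N$.

Let $D$ be a $\C^+$-derivation with clause sets $N_0,\dots,N_m$.
If step $i$ deletes a semantically purified clause with designated literal $\neg X(\seq t)$, put $\tau_i=[X\leftarrow\kappa_{N_i}]$.
If the designated literal is $X(\seq t)$, put $\tau_i=\delta[X\leftarrow\kappa_{N_i\delta}]\delta$.
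For the other steps let $\tau_i$ be the substitution given after Lemma~\ref{lem:chain}.
Set $\sigma_{\mathrm{core}}(D)=\tau_1\cdots\tau_m\sigma_\bot$.
\end{definition}

This brings us to the main result.

\begin{theorem}\label{thm:main}
Let $N$ be a finite clause set and $D$ an $\seq X$-eliminating $\C^+$-derivation from $N$.
Then $\sigma_{\mathrm{core}}(D)$ is a first-order witness for $\exists\seq X\,N$, and each $\tau_i$ has size $O(\|N_{i-1}\|^2)$.
In particular, every $\seq X$-eliminating $\C$-derivation from $N$ yields a first-order witness.
\end{theorem}

\begin{proof}
In every step, $N_i$ is equivalent to $N_{i-1}$ or a subset of it, so $N_{i-1}\imp N_i$.
Each $\tau_i$ is witness-transforming and satisfies the size bound, by Lemma~\ref{lem:step} and the remarks after Lemma~\ref{lem:chain}.
Thus Lemma~\ref{lem:chain} applies.
By Lemma~\ref{lem:syntactic}, every $\C$-derivation is a $\C^+$-derivation.
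\end{proof}

We return to the clauses from the introduction to see the core at work.

\begin{example}
Let $N=\{X(u,c)\lor X(v,d),\ \neg X(a,b)\}$ and $P=\underline{\neg X(u,z)}\lor X(f(u),z)$.
After variable elimination the two resolvents are $X(f(u),c)\lor X(v,d)$ and $X(u,c)\lor X(f(v),d)$.
Both are subsumed by their parent in $N$ and by no other clause.
So $P$ is purified, but its deletion is not acyclic.

The predicate $\rho=\lambda uz.\,u\noeq a\lor z\noeq b$ is a witness for $\exists X\,N$.
The fixpoint construction of~\cite{AHS26} turns it into $\lambda uz.\bigwedge_{j\in\N}\rho(f^j(u),z)$.
The finite approximations from below are empty and violate $N$.
Those from above violate $P$ when $f$ is the successor function on $\Z$.

Now interpret $X$ by $\rho$ in a model of $\exists X\,N$ with domain $M$.
The edges are the sets $\{(u,c),(v,d)\}$.
If $b\notin\{c,d\}$, the core is $M\times\{c,d\}$.
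If $b=c\ne d$, the edges with $u=a$ have the traces $\{(v,d)\}$, and no other trace is minimal.
The core is then $M\times\{d\}$.
The case $b=d\ne c$ is symmetric.
Altogether we obtain $\lambda uz.\,(z\oeq c\lor z\oeq d)\land z\noeq b$.
\end{example}

Multiplying out $\tau_1\cdots\tau_m$ may cause exponential growth.
A known technique for eliminating definitions~\cite{FR79,Avi03} avoids this.
As in~\cite{AHS26}, we count $\leftrightarrow$ among the connectives.

\begin{proposition}\label{prop:size}
From an $\seq X$-eliminating $\C^+$-derivation $D$, given with its clause sets, one can compute in polynomial time a first-order substitution that agrees with $\sigma_{\mathrm{core}}(D)$ in every structure with at least two elements.
\end{proposition}

\begin{proof}
All equivalences in this proof are over such structures.
Let $\seq X=(X_1,\dots,X_n)$ and $\sigma_i=\tau_{i+1}\cdots\tau_m\sigma_\bot$.
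Combine the predicates of $\sigma_i$ into
\[
  \Phi_i=\lambda y_0\dots y_n\seq u.\ \bigvee_{j=1}^n\bigl(y_j\oeq y_0\land(X_j\sigma_i)(\seq u)\bigr),
\]
where surplus arguments in $\seq u$ are ignored.
We recover $X_j\sigma_i$ from $\Phi_i$ by quantifying existentially over $y_0,\dots,y_n$ such that $y_j$ is the only one of $y_1,\dots,y_n$ equal to $y_0$.
Since $\sigma_{i-1}=\tau_i\sigma_i$, it follows that $\Phi_{i-1}$ is equivalent to $\psi_i[W\leftarrow\Phi_i]$, where $W$ is fresh and $\psi_i$ is computable from $\tau_i$ in polynomial time and does not contain $\leftrightarrow$.
Write the body of $\psi_i$ in prenex form as $\mathsf Q\seq w\,\chi(W(\seq t_1),\dots,W(\seq t_h))$.
This is equivalent to
\[
\begin{split}
  \mathsf Q\seq w\,\exists b_0\dots b_h\Bigl(&\chi(b_1\oeq b_0,\dots,b_h\oeq b_0)\\
  &\land\forall\seq z\,\forall b\,\Bigl(\bigvee_{j=1}^h(\seq z\oeq\seq t_j\land b\oeq b_j)\to(W(\seq z)\leftrightarrow b\oeq b_0)\Bigr)\Bigr),
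\end{split}
\]
as the second conjunct says that $b_j\oeq b_0$ has the truth value of $W(\seq t_j)$ for each $j$.
Now $W$ occurs only once, applied to variables.
Starting from the empty predicate $\Phi_m$, each substitution therefore adds only polynomially many symbols.
The required predicates are read off from $\Phi_0$.
\end{proof}

To close this section we express semantic purification in terms of resolvents.

\begin{proposition}\label{prop:char}
Suppose that each clause of $N$ has at most $q$ positive $X$-literals, and let $Y$ be fresh.
The following are equivalent.
\begin{enumerate}
\item $P$ is semantically purified in $N$.
\item $N\pos Y\land\forall\seq u\,(Y(\seq u)\to X(\seq u))\imp\Res_P^{<\omega}(N)\pos Y$.
\item $N\pos Y\land\forall\seq u\,(Y(\seq u)\to X(\seq u))\imp\Res_P^{\le q}(N)\pos Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left-hand side of (2) says that $Y$ denotes a transversal $Z$.
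Under (1), $Z$ contains a closed transversal by Lemma~\ref{lem:closed}, so Lemma~\ref{lem:basic}(3) gives (2).
Clearly (2) implies (3).

Suppose that (1) fails for $Z$ and $(a,B)$, so that the edge of an active instance of some $C\in N$ meets $Z$ only in $a$.
Resolve all positive $X$-literals of value $a$ along $(a,B)$.
This takes at most $q$ steps and yields an active instance whose edge misses $Z$.
So (3) fails.
\end{proof}

\section{Fixpoint Witnesses Versus First-Order Witnesses}\label{sec:weak}

Say that $P$ is \emph{weakly purified in $N$} if $N\imp\Res_P^{<\omega}(N)$.
This is the special case $Y=X$ of Proposition~\ref{prop:char}(2).
It is the only consequence of purification that is used for the infinitary and fixpoint witnesses in~\cite[Sections~4 and~5]{AHS26}.
In this section we determine when it suffices for first-order witnesses.

As before, the designated literal of $P$ is $\neg X(\seq t)$.
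The pair $(N,P)$ has \emph{shape} $(\ell,p,q)$ if $P$ has at most $\ell$ negative $X$-literals, counting the designated one, $P$ has at most $p$ positive $X$-literals, and each clause of $N$ has at most $q$ positive $X$-literals.

\begin{theorem}\label{thm:shape}
For $\ell,p,q\ge1$ the following are equivalent.
\begin{enumerate}
\item Whenever $(N,P)$ has shape $(\ell,p,q)$ and $P$ is weakly purified in $N$, there is a first-order predicate $\alpha$ with $N\imp(N\cup\{P\})[X\leftarrow\alpha]$.
\item $\ell=1$ or $p=q=1$.
\end{enumerate}
\end{theorem}

In the positive cases $\alpha$ is computable from $N$ and $P$.
By Lemma~\ref{lem:chain}, these deletions can be added to $\C^+$ without losing first-order witnesses.

\subsection{The Positive Cases}

Let $r$ bound the number of negative $X$-literals in a clause of $N$.
In both proofs we fix $\M\models N$ and construct a relation $Z$ with $\M[Z]\models N\cup\{P\}$.
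Its first-order definition depends only on $N$ and $P$.

\begin{lemma}\label{lem:linear}
Statement (1) of Theorem~\ref{thm:shape} holds if $\ell=1$.
\end{lemma}

\begin{proof}
Let $H'$ consist of the edges of those active instances of $N$ in which no positive $X$-literal has the same value as a negative one.
If $Z\subseteq R$ meets every member of $H'$, then $\M[Z]\models N$.
Indeed, an assignment falsifying a clause in $\M[Z]$ is an active instance whose negative $X$-literals have values in $Z$ and whose positive $X$-literals have values outside $Z$.

Put $K=K(H',R)$.
Call $F\subseteq R$ \emph{self-contained} if $|F|\le r$ and $B\cap(K\cup F)\ne\emptyset$ for every rule $(x,B)$ with $x\in F$.
Let $K^+$ be the union of $K$ and all self-contained sets.
The set $K$ is definable in the same way as $\kappa_N$, and then $K^+$ is definable by quantifying over $r$ tuples.
Since $K\subseteq K^+\subseteq R$, we have $\M[K^+]\models N$.
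By Lemma~\ref{lem:basic}(2) it remains to show that $K^+$ is closed.
Elements of self-contained sets satisfy their rules by definition, so consider a rule $(a,B)$ with $a\in K$.

Take $e\in H'$ and $T\subseteq K$ from Lemma~\ref{lem:core}(2).
Let $e$ come from an active instance of $C\in N$ as in the definition of $H'$, and let $F$ be the set of values of its negative $X$-literals.
Then $F\subseteq R$, $|F|\le r$ and $F\cap e=\emptyset$.
For $Z_0=T\cup F$ we therefore have
\[
  \M[Z_0]\models N\qquad\text{and}\qquad Z_0\cap e=\{a\}.
\]
Obtain $Z_{j+1}$ from $Z_j$ by removing every $x\in Z_j\setminus T$ that has a rule $(x,B')$ with $B'\cap Z_j=\emptyset$.
At most $r$ elements can be removed, so $Z_r=Z_{r+1}$.
Thus $Z_r\setminus T$ is self-contained and $Z_r\subseteq K^+$.

Suppose that $B\cap Z_r=\emptyset$.
Resolve all positive $X$-literals of $C$ with value $a$ along $(a,B)$.
All positive $X$-literals now have values outside $Z_r$.
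As long as one of them has a value $x\in Z_j\setminus Z_{j+1}$ with $j<r$, resolve it along a rule $(x,B')$ with $B'\cap Z_j=\emptyset$.
Each new literal has a value outside $Z_0$ or in a layer of smaller index, so the process terminates.

We arrive at an active instance of a clause in $\Res_P^{<\omega}(N)$ whose edge misses $Z_0$.
Because $\ell=1$, its negative $X$-literals are those of $C$, and their values lie in $F\subseteq Z_0$.
The clause is therefore false in $\M[Z_0]$, contrary to weak purification.
Hence $B$ meets $Z_r\subseteq K^+$.
\end{proof}

For Horn clauses we remove offending elements in rounds and bound the number of rounds.

\begin{lemma}\label{lem:horn}
Statement (1) of Theorem~\ref{thm:shape} holds if $p=q=1$.
\end{lemma}

\begin{proof}
All edges of $N$ are singletons.
Let $S$ be their union, so that the transversals are the sets between $S$ and $R$.
If $P$ has no positive $X$-literal, then no element of $S$ has a rule, since resolving along it would give a clause that is false in $\M$.
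In this case $S$ is a definable closed transversal and we are done.

Otherwise write $x\xrightarrow{G}y$ if $(x,\{y\})$ is the rule given by an assignment under which the non-designated negative $X$-literals of $P$ have the set of values $G$.
Then $G\subseteq R$ and $|G|\le\ell-1$.
For $Z\subseteq R$, we have $\M[Z]\models P$ exactly if there is no step $x\xrightarrow{G}y$ with $x\in Z$, $G\subseteq Z$ and $y\notin Z$.

For $a\in S$, fix an active instance of a clause of $N$ with edge $\{a\}$, and let $F_a$ be the set of values of its negative $X$-literals.
Every path $a=x_0\xrightarrow{G_1}\cdots\xrightarrow{G_n}x_n$ satisfies
\begin{equation}\label{eq:path}
  x_n\in S\cup F_a\cup G_1\cup\dots\cup G_n.
\end{equation}
To see this, let $Z$ be the right-hand side.
It is a transversal, so $\M[Z]$ satisfies $N$ and hence the clause obtained by resolving along the path.
In the resulting instance, the only literal that can be true in $\M[Z]$ is the positive one with value $x_n$.

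Let $Z_0$ be the set of endpoints of paths of length at most $r$ that start in $S$.
By~\eqref{eq:path}, $S\subseteq Z_0\subseteq R$.
Obtain $Z_{n+1}$ from $Z_n$ by removing every $x$ that has a step $x\xrightarrow{G}y$ with $G\subseteq Z_n$ and $y\notin Z_n$.
Each $Z_n$ is first-order definable.

Let $x_0\in Z_n\setminus Z_{n+1}$ be removed because of a step $x_0\xrightarrow{G_1}x_1$.
If $n\ge1$, then $x_1\in Z_{n-1}$, since otherwise $x_0$ would have been removed one round earlier.
Iterating this argument gives a path $x_0\xrightarrow{G_1}\cdots\xrightarrow{G_{n+1}}x_{n+1}$ with
\[
  G_i\subseteq Z_{n+1-i}\ \ (i\le n+1),\qquad x_i\in Z_{n-i}\setminus Z_{n+1-i}\ \ (i\le n),\qquad x_{n+1}\notin Z_0.
\]
Consequently $x_1,\dots,x_{n+1}$ are distinct, they lie outside $Z_n$, and $x_i\notin G_1\cup\dots\cup G_i$.

We use this path twice.
First, $S\subseteq Z_n$ for all $n$.
If $S\subseteq Z_n$ and $x_0\in S\setminus Z_{n+1}$, then $x_1,\dots,x_{n+1}\in F_{x_0}$ by~\eqref{eq:path}.
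Thus $n+1\le r$, which puts $x_{n+1}$ into $Z_0$, a contradiction.

Second, let $x_0\in Z_n\setminus Z_{n+1}$ be arbitrary, and prefix its path by a path of length at most $r$ from some $a\in S$ to $x_0$.
By~\eqref{eq:path}, each of $x_1,\dots,x_{n+1}$ lies in $F_a$ or in a label of the prefix.
So $n+1\le r+r(\ell-1)=r\ell$.
It follows that $Z_{r\ell}=Z_{r\ell+1}$.
Hence $Z_{r\ell}$ is a transversal and $\M[Z_{r\ell}]\models P$.
\end{proof}

\subsection{The Negative Cases}

The first counterexample needs no background axioms.

\begin{proposition}\label{prop:cex1}
Let
\[
  N=\{X(u,v)\lor X(v,u),\ \neg X(a,b)\},\qquad
  P=\underline{\neg X(u,v)}\lor\neg X(v,u)\lor X(f(u),f(v)).
\]
Then $P$ is weakly purified in $N$, and $\exists X\,(N\cup\{P\})$ is equivalent to $a\noeq b$ and has a fixpoint witness.
It has no first-order witness, and statement (1) of Theorem~\ref{thm:shape} fails for the shape $(2,1,2)$.
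\end{proposition}

\begin{proof}
Write $A_i=X(f^i(u),f^i(v))$ and $A_i'=X(f^i(v),f^i(u))$.
After variable elimination, the iterated resolvents of the first clause of $N$ are
\[
  A_n\lor A_m'\lor\bigvee_{i<n}\neg A_i'\lor\bigvee_{j<m}\neg A_j\qquad(n,m\in\N).
\]
For $n\ne m$ this is a tautology.
For $n=m$ it is subsumed by the first clause of $N$.
The second clause has no resolvents, so $P$ is weakly purified.

Clearly $N\imp a\noeq b$.
Conversely, suppose that $a\ne b$.
Put $(u,v)$ into $X$ unless the sequence $(f^n(u),f^n(v))_{n\in\N}$ enters $\{(a,b),(b,a)\}$ and does so first at $(a,b)$.
This satisfies $N$.
It satisfies $P$, since $(u,v)$ and $(v,u)$ are both in $X$ exactly if the sequence never enters that set.
The relation is the greatest fixpoint of
\[
  W\mapsto\{(u,v)\ne(a,b)\mid (u,v)=(b,a)\text{ or }(f(u),f(v))\in W\}.
\]

Now let $\M$ have the distinct elements $a_n,b_n$ for $n\in\N$, with $a=a_0$ and $b=b_0$.
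Let $f$ fix $a_0$ and $b_0$, and let $f(a_{n+1})=a_n$ and $f(b_{n+1})=b_n$.
Interpret $X$ as the set of all pairs other than $(a,b)$.
This is a definable relation and $\M\models N$.
Both remaining claims follow if no definable relation $U$ satisfies $\M[U]\models N\cup\{P\}$.

Suppose that $U$ does.
By $N$, it contains at least one of $(a_n,b_n)$ and $(b_n,a_n)$.
If it contains both for some $n>0$, then by $P$ it contains both for $n-1$, and eventually it contains $(a,b)$.
So $U$ contains exactly one of the two pairs for each $n$.

In $\M^*$, the elements $\xi_k=[a_{n+k}]$ for $k\in\Z$ form a connected component of the graph of $f$, with $f(\xi_{k+1})=\xi_k$.
The elements $\eta_k=[b_{n+k}]$ form a second such component.
Exchanging each $\xi_k$ with $\eta_k$ and fixing everything else is an automorphism.
But $U^*$ contains exactly one of $(\xi_0,\eta_0)$ and $(\eta_0,\xi_0)$, a contradiction.
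\end{proof}

By Theorem~\ref{thm:main}, no $\C^+$-derivation eliminates $X$ from these three clauses.
Yet both immediate resolvents of $P$ are tautologies after variable elimination.
If such resolvents were ignored, we could delete $P$, add the finitely many iterated resolvents with $\underline{\neg X(a,b)}$, delete that clause, and finish by extended purity deletion.
Thus the conjecture is false for this variant of $\C$.
It stays false if \emph{all} iterated resolvents must be tautological or subsumed.

In the second counterexample $N$ is Horn in $X$, and the disjunction is moved into $P$.

\begin{proposition}\label{prop:cex2}
Statement (1) of Theorem~\ref{thm:shape} fails for the shape $(2,2,1)$.
\end{proposition}

\begin{proof}
We use constants $c,d,o_0,o_1,o_2$, unary functions $f,g$, a unary predicate $E$ and an $8$-ary predicate $A$.
The variable $X$ is binary, and $x_j$ abbreviates the pair $(x,o_j)$.
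Let
\[
  P=\underline{\neg X(\seq u)}\lor\neg X(\seq v)\lor X(\seq w)\lor X(\seq w')\lor\neg A(\seq u,\seq v,\seq w,\seq w').
\]
The $X$-free clauses of $N$ say that the $o_j$ are distinct, that $g(f(x))\oeq g(x)$ and $g(c)\oeq c$, and that $A$ lists exactly the following implications:
\begin{enumerate}
\item[(a)] $X(x_0)\land X(x_0)\to X(x_1)\lor X(x_2)$;
\item[(b)] $X(x_j)\land X(f(x)_j)\to X(f(x)_{3-j})$, for $x\notin E$ and $j\in\{1,2\}$;
\item[(c)] $X(x_1)\land X(x_1)\to X(g(x)_0)$, for $x\in E$.
\end{enumerate}
Here $\seq u$ and $\seq v$ are the first and second premise, and $\seq w=\seq w'$ in (b) and (c).
Since $x$ is the first argument of $A$, this definition of $A$ is a universal sentence and has an equivalent clause form.
The other clauses of $N$ are $X(c_1)$, $X(c_2)$, $\neg X(d_0)$ and
\[
  X(x_1)\land X(x_2)\to X(x_0),\qquad X(g(x)_1)\land X(g(x)_2)\to X(x_j)\quad(j\in\{1,2\}).
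\]

\emph{$P$ is weakly purified.}
Let $\M\models N$ and let $J$ be the union of all closed subsets of $R$, which is itself closed.
By Lemma~\ref{lem:basic}(3) it suffices to show that $J$ is a transversal.
Call $x$ \emph{full} if $x_1,x_2\in R$.
We claim that $x_1\in J$ or $x_2\in J$ for every full $x$.

If all $f^n(x)$ are full and outside $E$, the pairs $f^n(x)_1$ and $f^n(x)_2$ for $n\in\N$ form a closed set.
Otherwise, let $y=f^n(x)$ be the first iterate such that $y\in E$ or $f(y)$ is not full.
Then $x,\dots,y$ are full.
One of $y_1,y_2$ has no rule and so lies in $J$: take $y_2$ if $y\in E$, and otherwise $y_j$ with $f(y)_j\notin R$.
For a full $z\notin E$, the only possible rule of $z_j$ comes from (b), so $f(z)_{3-j}\in J$ implies $z_j\in J$.
Going back from $y$ to $x$ proves the claim.

Let $z$ be full.
Then $z_0\in R$ by $N$, and the claim gives $z_0\in J$.
Moreover, all $x$ with $g(x)=z$ are full.
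Adding their pairs $x_1,x_2$ to $J$ gives a closed set, because $g(f(x))=z$ and $z_0\in J$.
So these pairs lie in $J$.
The case $z=c$ covers $c_1$ and $c_2$.
Hence $J$ meets every edge.

\emph{There is no first-order $\alpha$.}
Let $\M$ consist of $o_0,o_1,o_2$ and two trees with roots $c$ and $d$, in which each node $w$ has the children $w\cdot n$ for $n\in\N$.
Put $g(w\cdot n)=w$ and $f(w\cdot(n+1))=w\cdot n$, and let $f$ and $g$ be the identity elsewhere.
Let $E$ be the set of nodes $w\cdot0$ and define $A$ as above.
Interpret $X$ as the set of all pairs other than $d_0,d_1,d_2$.
Then $\M\models N$, and $A$ and $X$ are definable from the other symbols.

Suppose that $V$ is definable and $\M[V]\models N\cup\{P\}$.
The definable set $U=\{x\mid x_0\in V\}$ contains the whole tree of $c$ and omits $d$.
We show that every node $w\notin U$ has a child outside $U$.
If not, then (a) gives $(w\cdot n)_1\in V$ or $(w\cdot n)_2\in V$ for each $n$.
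Together with (b), this shows that $(w\cdot(n+1))_j\in V$ implies $(w\cdot n)_{3-j}\in V$.
By (c), $(w\cdot0)_1\notin V$.
Induction now shows that $(w\cdot n)_1\in V$ exactly if $n$ is odd.

Put $\xi_k=[w\cdot(2n+k)]$ for $k\in\Z$, and consider the elements of $\M^*$ that some finite power of $g$ maps to some $\xi_k$.
On these elements apply the extension of the shift $w\cdot n\cdot v\mapsto w\cdot(n+1)\cdot v$, where $v$ is a finite word over $\N$, and fix all other elements.
This is an automorphism sending $\xi_0$ to $\xi_1$.
But $(\xi_1,o_1)\in V^*$ and $(\xi_0,o_1)\notin V^*$, a contradiction.

Consequently, for each $n$ the tree of $d$ has a node $y^{(n)}\notin U$ of depth $n$.
Apply the extension of the natural exchange of the two trees to the nodes of $\M^*$ of infinite depth, and fix all other elements.
The nodes of infinite depth are closed under images and preimages of $f$ and $g$, so this is an automorphism.
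It sends $[y^{(n)}]\notin U^*$ into the extension of the tree of $c$, which is contained in $U^*$.
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Lemmas~\ref{lem:linear} and~\ref{lem:horn} show that (2) implies (1).
If (2) fails, then $\ell\ge2$, and $q\ge2$ or $p\ge2$.
The pair from Proposition~\ref{prop:cex1} or the pair from Proposition~\ref{prop:cex2} then has shape $(\ell,p,q)$.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

\subsection*{Infinite Clause Sets}

The definitions in~\cite{AHS26} also admit infinite clause sets.
Since $\kappa_N$ involves only $N^+$, our construction gives a first-order witness whenever only finitely many clauses contain members of $\seq X$.
Without some such restriction the conjecture is false.
Consider the clauses
\[
  \underline{\neg X(u)}\lor X(f(u)),\qquad\underline{\neg X(b)},\qquad X(f^n(a)),\qquad b\noeq f^n(a)\qquad(n\in\N).
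\]
The two pointed clauses can be deleted in this order by purified clause deletion.
Extended purity deletion then leaves the disequations.
For a first-order witness $\alpha$, these would entail that $\alpha$ contains $a$, is closed under $f$ and omits $b$.
By compactness, finitely many of them would entail this.
That is impossible, because any finitely many of them have a model in which $b=f^n(a)$ for some large $n$.

\subsection*{Recursion-Free Horn Clauses}

Write $X\prec X'$ if some clause of $N$ contains $X$ negatively and $X'$ positively.
The second conjecture in~\cite[Section~9]{AHS26} concerns Horn clause sets for which $\prec$ is acyclic on $\seq X$.
It follows by the familiar unfolding of non-recursive definitions.

\begin{proposition}
Suppose that each clause of the finite set $N$ has at most one positive $\seq X$-literal and that $\prec$ is acyclic on $\seq X$.
Then there is an $\seq X$-eliminating $\C$-derivation from $N$ in which all purified clause deletions are acyclic.
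\end{proposition}

\begin{proof}
Let $X$ be $\prec$-minimal among the members of $\seq X$ occurring in $N$.
A clause $P$ with a positive $X$-literal contains no other $\seq X$-literal.
Designate this literal.
Each resolution with $P$ removes a negative $X$-literal and introduces no $\seq X$-literal.
So $\Res_P^{<\omega}(N\setminus\{P\})$ is finite, and we add it by inference steps.
Now $P$ is purified in the remaining clauses, with each resolvent subsuming itself.
The deletion is acyclic, since the number of negative $X$-literals drops along each arc.

The new clauses contain no positive $X$-literal and preserve both hypotheses, without enlarging $\prec$.
After finitely many repetitions $X$ occurs only negatively, and extended purity deletion removes it.
Continue with the other members of $\seq X$.
\end{proof}

If the last clause set of this derivation is valid, the resulting witness $\sigma$ makes $N\sigma$ valid, as that conjecture also asserts.

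\subsection*{One-Element Structures}

The restriction in Proposition~\ref{prop:size} is unlikely to be removable.
Encode a circuit by one nullary predicate variable per gate, using the three clauses for $X\leftrightarrow\neg(X'\land X'')$.
The last gate can be eliminated in $\C$ by two resolutions, one purified clause deletion, two tautology deletions and one extended purity deletion.
Repeating this gives a derivation of polynomial size.
Any witness computes the values of the gates, and over one-element structures it is a Boolean formula.
Witnesses of polynomial size for all structures would thus convert circuits into formulas of polynomial size.

\subsection*{Quantifier Complexity and Implementation}

The core predicate has the prefix $\exists^*\forall^*$, whereas the predicates used for acyclic deletions in~\cite{AHS26} are universal or negations of universal predicates.
We do not know whether those prefixes suffice for every purified clause deletion.
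The construction has not been implemented.
Since Lemma~\ref{lem:chain} treats the steps independently, an implementation could keep the existing substitutions for acyclic deletions and use the core for the others.

\section{Conclusion}

Every eliminating derivation of the calculus $\C$ from a finite clause set has a first-order witness, which can be read off as a short chain of explicit definitions.
The same holds when the subsumption test is replaced by entailment of the resolvents with the positive and negative occurrences of the predicate kept apart.
Plain entailment of the resolvents is enough for the shapes in Theorem~\ref{thm:shape} and for no others.
For the remaining shapes the fixpoint operator cannot in general be avoided.

\end{document}
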